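\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[1D Vlasov-Poisson from general quantum data]{Global derivation of the 1D Vlasov-Poisson equation from general factorized quantum data, and failure of the unrestricted joint limit}
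\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the joint mean-field and semiclassical limit of $N$ bosons on the line, with a screened or unscreened Coulomb interaction of either sign. The factorized initial data are only assumed to be tight in phase space. With no relation between $N$, $\hbar$ and the screening parameter, every limit is a mixture of global measure solutions of the Vlasov-Poisson equation, and every such solution conserves mass, momentum and energy. The limit is a single solution if $\hbar^{1/3}\log N\to\infty$, and for a generic initial Wigner measure no restriction is needed. In the attractive case some restriction is necessary in general: we construct analytic factorized data whose limit gains energy and does not solve the equation.
\end{abstract}
\keywords{Quantum many-body dynamics, Vlasov-Poisson equation, measure solutions, semiclassical limit, propagation of chaos}
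\maketitle
\tableofcontents

\section{Introduction}

A system of $N$ bosons on the line, all prepared in the same state $\psi$, evolves according to
\begin{equation}\label{eq:N}
i\hbar\pa_t\Psi=H\Psi,\qquad \Psi(0)=\psi^{\otimes N},\qquad
H=-\frac{\hbar^2}{2}\sum_{j=1}^N\pa_{x_j}^2+\frac1N\sum_{j<l}V_\ve(x_j-x_l).
\end{equation}
We take $0<\hbar\le1$ and the Coulomb potential
\[
V_\ve(x)=\frac\sigma2|x|e^{-\ve|x|},\qquad \sigma=\pm1,\quad 0\le\ve\le1,
\]
which is screened for $\ve>0$ and unscreened for $\ve=0$. The force is attractive for $\sigma=+1$ and repulsive for $\sigma=-1$. As $N\to\infty$ and $\hbar,\ve\to0$, the expected limit is the Vlasov-Poisson equation
\begin{equation}\label{eq:VP}
\pa_tf+\xi\pa_xf+\pa_\xi(E[f]f)=0,\qquad E[f](x)=-\frac\sigma2\int\sgn(x-y)\,\rho_f(dy),
\end{equation}
where $\rho_f$ is the spatial marginal of $f$ and $\sgn0=0$. Its energy is
\[
\cE[f]=\int\xi^2\,df+\frac\sigma2\iint|x-y|\,\rho_f(dx)\rho_f(dy).
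\]
For a probability measure $f_0\in\cP(\R^2)$, let $\cS(f_0)$ be the set of global weak solutions with datum $f_0$, in the sense of Definition \ref{def:weak}.

The two models are compared through the Wigner transforms of the marginals $\gamma^{(k)}(t)$ of $\Psi(t)$,
\[
f^{(k)}(t,x,\xi)=\frac1{(2\pi)^k}\int_{\R^k}e^{-i\xi\cdot y}\gamma^{(k)}\Big(t,x+\frac{\hbar y}2,x-\frac{\hbar y}2\Big)dy .
\]
We write $z=(x,\xi)$, $\zeta=(\al,\beta)$ and $\hat f(\zeta)=\int e^{i\zeta\cdot z}f(dz)$. Convergence of Wigner transforms always means convergence of $\hat f^{(k)}(t,\zeta)$, locally uniformly in $(t,\zeta)$.

Chen, Shen, Zhang and Zhang \cite{CSZZ} considered $\ve>0$ and data with
\begin{equation}\label{eq:analytic}
\||x|\psi\|_{L^2}\le C,\qquad \|\hbar^k\pa_x^k\psi\|_{L^2}\le C^kk^k\quad\text{for all }k\ge0.
\end{equation}
They proved that a subsequence of $f^{(1)}$ converges to a weak solution which conserves mass, momentum and energy. Their mean-field error bound is small only if $\log N$ is at least of order $(\hbar^3\ve)^{-1/2}$. One would like the same conclusion with no screening, no assumption like \eqref{eq:analytic}, and no relation between the parameters. We remove the first two restrictions and weaken the third. We then show that the third cannot be removed altogether.

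\begin{theorem}[Main theorem]\label{thm:main}
Let $\sigma=\pm1$, $N_n\to\infty$, $\hbar_n\to0$ and $\ve_n\to0$, where $\ve_n=0$ is allowed. Let $\|\psi_n\|_{L^2}=1$, and assume that
\begin{equation}\label{eq:tight}
\text{the distributions of $x$ and of $-i\hbar_n\pa_x$ in the states $\psi_n$ are tight.}
\end{equation}
Then there are a subsequence, a measure $f_0\in\cP(\R^2)$ and a probability measure $\Pi$ on $\cS(f_0)$ such that
\begin{equation}\label{eq:mixture}
f_n^{(k)}(t)\longrightarrow\int g(t)^{\otimes k}\,\Pi(dg)\qquad\text{for every }k\ge1 .
\end{equation}
Let $f=\int g\,\Pi(dg)$ be the limit of $f_n^{(1)}$.
\begin{enumerate}
\item If $\hbar_n^{1/3}\log N_n\to\infty$, then $\Pi$ is a Dirac mass. Thus $f$ is a global weak solution of \eqref{eq:VP}, and $f_n^{(k)}\to f^{\otimes k}$.
\item The same holds, with no relation between the parameters, for all $f_0$ in a dense $G_\delta$ subset of $\cP(\R^2)$. This subset contains every density $f_0(x,\xi)\le h(|\xi|)$ with $h$ bounded, nonincreasing and integrable.
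\item Every $g\in\cS(f_0)$ conserves mass. It conserves momentum if $\int|\xi|\,df_0<\infty$, and energy if $\int(|x|+\xi^2)\,df_0<\infty$. In the last case
\begin{equation}\label{eq:defect}
\cE[f(t)]-\cE[f_0]=\sigma\int_\R\Var_\Pi\big(E[g(t)](x)\big)\,dx,
\end{equation}
and $f$ is a weak solution if and only if it conserves energy.
\end{enumerate}
\end{theorem}

\begin{theorem}[Failure of the unrestricted limit]\label{thm:counter}
Let $\sigma=+1$. For all large $N$ there are a number $h_N\in(0,1/N]$ and normalized functions $\psi_{N,\hbar}$, $\hbar\le h_N$, which satisfy \eqref{eq:analytic} with one constant $C$ and have the following property. If $N_n\to\infty$, $\hbar_n,\ve_n\le h_{N_n}$ and $\psi_n=\psi_{N_n,\hbar_n}$, then every limit $f$ in Theorem \ref{thm:main} has a compactly supported datum $f_0$ and satisfies
\[
\cE[f(t_*)]>\cE[f_0]\qquad\text{for some }t_*\le1 .
\]
In particular, no subsequence of $f_n^{(1)}$ converges to a weak solution, and $\cS(f_0)$ has more than one element.
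\end{theorem}

\begin{remark}[The hypothesis on the data]
By L\'evy's continuity theorem, \eqref{eq:tight} is necessary for $f_n^{(1)}(0)$ to converge to a probability measure. It follows from \eqref{eq:analytic} with $k\le1$. The functions $f^{(1)}_n(t)$ are bounded in the dual of the Lions-Paul space $\mathcal A$ \cite{LP}. Hence, by density, \eqref{eq:mixture} implies the convergence against $L^1_t\mathcal A$ used in \cite{CSZZ}.
\end{remark}

\begin{remark}[Conservation laws]
DiPerna and Lions \cite{DL} asked whether weak solutions obey the conservation laws. In \cite{CSZZ} this is answered for the one-dimensional solutions constructed there. Part (3) covers all one-dimensional measure solutions. For three dimensions, see \cite{Wang}.
\end{remark}

\begin{remark}[What is not proved]
We do not know whether the exponent $1/3$ in part (1) is optimal, and we give no rate for $h_N$. We also do not know whether Theorem \ref{thm:counter} has an analogue for $\sigma=-1$.
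\end{remark}

The passage from Hartree to Vlasov-Poisson dynamics was established for suitable mixed states by Lions and Paul \cite{LP}, and for pure states in one dimension by Zhang, Zheng and Mauser \cite{ZZM}. The latter work and \cite{CSZZ} identify the limit through all of its velocity moments. Joint limits with no relation between $N$ and $\hbar$ are known for $C^{1,1}$ potentials \cite{GP17}, and for the 3D Coulomb potential in the smooth monokinetic regime \cite{GP22}. For mixed WKB states and short times, see \cite{BEH}.

On the classical side, Zheng and Majda \cite{ZM} constructed measure solutions under an exponential moment condition. Hauray \cite{Hau} needed only a first moment, and also proved a Lagrangian representation and weak-strong uniqueness. In the repulsive case, uniqueness fails because a point charge may split \cite{MMZ}. Nonuniqueness was recently shown for a forced 1D equation by Iacobelli \cite{Iac}, and in three dimensions by Huang, Wu and Xiong \cite{HWX}. The construction in \cite{HWX} passes a perturbation from fine to coarse scales through a chain of amplifiers. Our counterexample has the same overall design, with different amplifiers and with a random seed.

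There are three difficulties.
\begin{enumerate}
\item The force is discontinuous, and the limit may have atoms on the discontinuity. No velocity moment is available.
\item The potential is unbounded and not $C^{1,1}$. The usual mean-field estimates grow like $\exp(Ct\|V_\ve\|_\infty/\hbar)$ and give nothing for $\ve=0$.
\item Nonuniqueness for \eqref{eq:VP} does not by itself make the limit of a product state random. The fluctuations of size $N^{-1/2}$ must be followed until they become macroscopic.
\end{enumerate}

\subsection{Outline of the Proof}\

\noindent\textbf{Step 1. A mean-field estimate at the rate $\hbar^{-1/3}$.}
In Section \ref{sec:mf} we bound correlations by commutators, as Erd\H os and Schlein \cite{ES} did for bounded potentials. We measure the commutators with a H\"older modulus adapted to $|\hat V_\ve(q)|\le q^{-2}$. This gives a closed inequality from which $\hbar$ scales out.

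\smallskip\noindent\textbf{Step 2. Compactness.}
In Section \ref{sec:compact} we work with $\hat f^{(k)}$, so that only the boundedness of the force is used.

\smallskip\noindent\textbf{Step 3. Conservation laws.}
In Section \ref{sec:cons} these are read off from the Lagrangian representation of a weak solution.

\smallskip\noindent\textbf{Step 4. Convergence to the Vlasov-Poisson equation.}
In Section \ref{sec:conv} we show that, for almost every time, two particles at the same position have the same velocity. Their mutual force then cancels by symmetry. Classical versions of this argument appear in \cite{Sch,Hau}, and conical potentials were studied for the linear Schr\"odinger equation in \cite{FGL}. The limit solves the Vlasov hierarchy, which we decompose into solutions in the spirit of Spohn \cite{Spo}.

\smallskip\noindent\textbf{Step 5. The counterexample.}
Three equal point masses which repeatedly collapse together form an unstable periodic orbit. In Section \ref{sec:counter} we chain such triples of increasing size, so that the sampling error in the smallest one moves the largest one.

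\section{Preliminary Estimates: Quantum Mean-field Limit}\label{sec:mf}

In this section the parameters are fixed and $C$ denotes absolute constants. The operator $H$ is essentially self-adjoint on $C_c^\infty(\R^N)$ by the Faris-Lavine theorem \cite[Section X.5]{RS}. Hence $U(t)=e^{-itH/\hbar}$ is strongly continuous in $\ve\in[0,1]$. Let $p=-i\hbar\nabla$ and $W(\zeta)=e^{i(\al\cdot x+\beta\cdot p)}$, so that
\begin{equation}\label{eq:weyl}
W(\zeta)u(x)=e^{i\al\cdot x+i\hbar\al\cdot\beta/2}u(x+\hbar\beta),\qquad
W(\zeta)W(\zeta')=e^{i\hbar(\beta\cdot\al'-\al\cdot\beta')/2}W(\zeta+\zeta').
\end{equation}
Extending $\zeta\in\R^{2k}$ by zeros, we have $\hat f^{(k)}(t,\zeta)=\langle\Psi(t),W(\zeta)\Psi(t)\rangle$. Put
\[
d_b(x)=\frac{V_\ve(x+\hbar b)-V_\ve(x)}\hbar,\qquad
D_\beta=\frac1N\sum_{j<l}d_{\beta_j-\beta_l}(x_j-x_l).
\]
Since $|V_\ve'|\le\frac12$, we have $|d_b|\le\frac12|b|$ and $|D_\beta|\le\frac12|\beta|_1$, where $|\beta|_1=\sum|\beta_j|$.

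\begin{lemma}\label{lem:duhamel}
Fix $t,\al,\beta$ and let $\beta_s=\beta+(t-s)\al$. The unitary operators $G(s)=U(s)^*W(\al,\beta_s)U(s)$ satisfy, in the strong sense,
\[
G'(s)=-iU(s)^*D_{\beta_s}U(s)\,G(s).
\]
In particular,
\begin{equation}\label{eq:basic}
\big|\hat f^{(k)}(t,\al,\beta)-\hat f^{(k)}(s,\al,\beta_s)\big|\le\frac12\Big|\int_s^t|\beta_r|_1\,dr\Big| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ve>0$, so that the interaction $\mathcal V$ in $H$ is bounded. Conjugation by the free group at time $s$ sends $W(\al,\beta_s)$ to $W(\al,\beta+t\al)$, which does not depend on $s$. Therefore $G'=\frac i\hbar U^*[\mathcal V,W(\al,\beta_s)]U$. By \eqref{eq:weyl}, $\frac i\hbar[\mathcal V,W(\al,\beta_s)]=-iD_{\beta_s}W(\al,\beta_s)$. The integrated identity passes to the limit $\ve\to0$.
\end{proof}

For $\zeta\in\R^2$, let $W_j(\zeta)$ act on the $j$th particle. Let $P_j$ be the projection onto $\psi$ in the $j$th variable.

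\begin{lemma}\label{lem:comm}
For $j\ne l$, $t\ge0$ and $\zeta\in\R^2$,
\[
\big\|[U(t)^*W_l(\zeta)U(t),P_j]\big\|\le C(1+|\zeta|)N^{-3/4}\exp(Ct\hbar^{-1/3}).
\]
\end{lemma}

\begin{proof}
By strong continuity we may assume $\ve>0$. By symmetry the left side is a function $c(t,\al,\beta)$ independent of $j\neq l$, and it vanishes at $t=0$. Take $j=1$ and $l=2$. Lemma \ref{lem:duhamel} gives $(G^*P_1G)'=iG^*[U^*DU,P_1]G$. Hence
\begin{equation}\label{eq:comm1}
c(t,\al,\beta)\le\frac1N\sum_{m\ne2}\int_0^t\big\|[U(s)^*d_{\beta_s}(x_2-x_m)U(s),P_1]\big\|\,ds .
\end{equation}
The norm for $m=1$ is at most $|\beta_s|$. For $m\ge3$ we write
\[
d_b(x)=\frac1{2\pi}\int\hat V_\ve(q)\frac{e^{i\hbar qb}-1}{\hbar}e^{iqx}dq,\qquad
|\hat V_\ve(q)|=\big|\mathrm{Re}\,(\ve+iq)^{-2}\big|\le q^{-2},
\]
and use $e^{iq(x_2-x_m)}=W_2(q,0)W_m(-q,0)$. This yields
\[
c(t,\al,\beta)\le\int_0^t\Big(\frac{|\beta_s|}N+\frac1{\pi\hbar}\int\frac{\min(2,\hbar|q\beta_s|)}{q^2}\,c(s,q,0)\,dq\Big)ds .
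\]
With $\tau=\hbar^{1/3}$, the function $u(t,\al,\beta)=c(\tau t,\tau^{-2}\al,\tau^{-1}\beta)$ satisfies the same inequality with $\hbar=1$.

Let $\omega(q)=|q|^{1/4}+|q|^{3/4}$ and $K(t)=\sup_{q\ne0}u(t,q,0)/\omega(q)$. This function is locally bounded, because $u(t,q,0)\le\min(2,t^2|q|)$ by \eqref{eq:comm1}. For $0<\theta<1$, scaling gives
\[
\int\min(2,|qb|)\,|q|^{\theta-2}dq=C_\theta|b|^{1-\theta}.
\]
The exponents $\frac14$ and $\frac34$ are exchanged by this formula. Using also $u\le2$, we get
\begin{equation}\label{eq:comm2}
u(t,\al,\beta)\le\min\Big(2,\frac{t|\beta|+t^2|\al|}N\Big)+C\int_0^t\omega(\beta_s)K(s)\,ds .
\end{equation}
Take $\beta=0$. Since $\min(2,y)\le2y^{3/4}$ and $\omega((t-s)\al)\le(1+t-s)\omega(\al)$,
\[
K(t)\le2t^{3/2}N^{-3/4}+C\int_0^t(1+t-s)K(s)\,ds .
\]
Thus $K(t)\le CN^{-3/4}e^{Ct}$. Insert this in \eqref{eq:comm2} and undo the scaling, using $\tau\le1$.
\end{proof}

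\begin{corollary}\label{cor:var}
Let $F=\frac1N\sum_lW_l(\zeta)$. For every normalized $\psi\in L^2(\R)$,
\[
\|F\Psi(t)\|^2-|\langle\Psi(t),F\Psi(t)\rangle|^2\le C(1+|\zeta|)^2N^{-1/2}\exp(Ct\hbar^{-1/3}).
\]
\end{corollary}

\begin{proof}
Let $F_t=U(t)^*FU(t)$. The left side equals $\|(1-P_1\cdots P_N)F_t\Psi(0)\|^2$. We have $1-P_1\cdots P_N\le\sum_j(1-P_j)$ and $(1-P_j)F_t\Psi(0)=[F_t,P_j]\Psi(0)$. So the left side is at most $\sum_j\|[F_t,P_j]\|^2$. Each of these commutators is bounded by $2/N$ plus the bound of Lemma \ref{lem:comm}.
\end{proof}

\section{Compactness and Narrow Convergence}\label{sec:compact}

In this section and in Section \ref{sec:conv}, we assume \eqref{eq:tight} and $\hbar_n,\ve_n\to0$. We allow either $N_n\to\infty$ or $N_n\equiv N$; the second case is needed for Theorem \ref{thm:counter}. We write $\langle A\rangle_t=\langle\Psi_n(t),A\Psi_n(t)\rangle$ and $\|A\|_t=\|A\Psi_n(t)\|$.

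\begin{lemma}\label{lem:compact}
Along a subsequence, $f_n^{(k)}$ converges for each $k$ (with $k\le N$ if $N_n\equiv N$) to a narrowly continuous curve $f^{(k)}(t)\in\cP(\R^{2k})$. The limits are symmetric and consistent, they satisfy \eqref{eq:basic}, and $f^{(k)}(0)=f_0^{\otimes k}$ with $f_0=f^{(1)}(0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tight} and \eqref{eq:weyl}, $\hat f_n^{(k)}(0,\zeta)\to1$ as $\zeta\to0$, uniformly in $n$. By \eqref{eq:basic}, the same holds at time $t$, uniformly for $t\le T$. Moreover,
\[
\|W(\zeta')-1\|_t^2=2-2\,\mathrm{Re}\hat f_n^{(k)}(t,\zeta'),\qquad
|\hat f_n^{(k)}(t,\zeta+\zeta')-\hat f_n^{(k)}(t,\zeta)|\le\|W(\zeta')-1\|_t+|\zeta||\zeta'| .
\]
Together with \eqref{eq:basic}, this gives equicontinuity in $(t,\zeta)$ on compact sets. We apply the Arzel\`a-Ascoli theorem and a diagonal argument. The limits are positive definite, since $\|\sum c_jW(\zeta_j)\|_t^2\ge0$ and the phase in the product rule tends to $1$. Bochner's theorem gives the measures, and L\'evy's theorem gives their continuity in time. The other properties pass to the limit.
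\end{proof}

Let $\cB$ be the algebra of functions $a(z)=\int e^{i\zeta\cdot z}m_a(d\zeta)$, with $m_a$ a finite complex measure, and put $a^W=\int W(\zeta)\,m_a(d\zeta)$. It contains constants, plane waves, and $C_c^\infty$ functions of $x_i-x_j$ or of $\xi_i-\xi_j$. For the latter, $a^W$ is the same function of $x_i-x_j$ or of $p_i-p_j$. By \eqref{eq:weyl} and dominated convergence, for $a,b\in\cB$,
\begin{equation}\label{eq:calc}
\langle a^Wb^W\rangle_t\to\int ab\,df^{(k)}(t),\qquad \|a^Wb^W\|_t^2\to\int|ab|^2\,df^{(k)}(t).
\end{equation}

\section{Conservation Laws for Weak Solutions}\label{sec:cons}

In this section we prove part (3) of Theorem \ref{thm:main}. Let $g\in\cS(f_0)$. By Lemma \ref{lem:super}, $g(t)$ is the law of $(X(t),\dot X(t))$ under a probability measure $Q$ on paths satisfying
\begin{equation}\label{eq:paths}
\ddot X(t)=E[g(t)](X(t))=-\frac\sigma2\int\sgn(X(t)-X'(t))\,Q(dX')\quad\text{for a.e. }t .
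\end{equation}
In particular $|\ddot X|\le\frac12$. Hence $g^{\otimes k}$ satisfies \eqref{eq:basic}, and the moments in part (3) remain finite.

\begin{lemma}\label{lem:cons}
Part (3) of Theorem \ref{thm:main} holds for every probability measure $\Pi$ on $\cS(f_0)$.
\end{lemma}

\begin{proof}
Mass is conserved by the remark after Definition \ref{def:weak}. Momentum is conserved because $\sgn$ is odd, so that $\int\ddot X\,dQ=0$. For any two paths, $\frac d{dt}|X-X'|=\sgn(X-X')(\dot X-\dot X')$ almost everywhere. Symmetrizing, we find
\[
\frac d{dt}\int\dot X^2dQ=-\frac\sigma2\iint(\dot X-\dot X')\sgn(X-X')\,dQ\,dQ=-\frac\sigma2\frac d{dt}\iint|X-X'|\,dQ\,dQ ,
\]
which is the conservation of energy.

Expressing $E[g]$ through the distribution function of $\rho_g$ gives
\[
\cE[g]=\int\xi^2dg+\sigma\int\Big(\frac14-E[g]^2\Big)dx .
\]
Since $E[f]=\int E[g]\,\Pi(dg)$ and $\cE[g(t)]=\cE[f_0]$, we obtain \eqref{eq:defect}. If $f$ is a weak solution, it conserves energy by the first part. Conversely, if \eqref{eq:defect} vanishes for all $t$, then for each $t$ we have $\rho_{g(t)}=\rho_{f(t)}$ for $\Pi$-almost every $g$. Then $E[g(t)]=E[f(t)]$ everywhere, and averaging the equations for $g$ gives the equation for $f$.
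\end{proof}

\section{Convergence to the Vlasov-Poisson Equation}\label{sec:conv}

In this section we identify the limits of Lemma \ref{lem:compact} and finish the proof of Theorem \ref{thm:main}.

\subsection{Vanishing Mass on the Collision Set}

\begin{lemma}\label{lem:trans}
Let $\nu_t\in\cP(\R^2)$, $t\ge0$, be narrowly continuous. Suppose that
\[
|\hat\nu_t(\al,\beta)-\hat\nu_{t+\beta/\al}(\al,0)|\le\beta^2/|\al|
\]
whenever $\al\ne0$ and $t+\beta/\al\ge0$. Then $\nu_t\{x=0,\ \xi\ne0\}=0$ for almost every $t$.
\end{lemma}

\begin{proof}
Fix $\beta$ and $0<t_1<t_2$. Shifting the time variable, we see that
\[
\int_{t_1}^{t_2}\big(\hat\nu_t(\al,0)-\hat\nu_t(\al,\beta)\big)dt=O(1/|\al|)\qquad\text{as }|\al|\to\infty .
\]
Average over $\al\in[-A,A]$ and let $A\to\infty$. The average of $e^{i\al x}$ tends boundedly to $\one_{x=0}$. Hence $\int_{t_1}^{t_2}\int\one_{x=0}(1-\cos\beta\xi)\,d\nu_t\,dt=0$. Now take $\beta=1$ and $\beta=\sqrt2$.
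\end{proof}

By \eqref{eq:basic}, the lemma applies to the law $\nu_t$ of $(x_1-x_2,\xi_1-\xi_2)$ under $f^{(2)}(t)$. We call $t$ \emph{good} if its conclusion holds at $t$.

\subsection{Convergence of the Interaction Term}

\begin{lemma}\label{lem:force}
Let $t$ be good, $i,j\le k$ distinct, $b\in\R$ and $\zeta\in\R^{2k}$. Then
\[
\big\langle d_b(x_i-x_j)W(\zeta)\big\rangle_t\longrightarrow\frac{\sigma b}2\int\sgn(x_i-x_j)e^{i\zeta\cdot z}\,df^{(k)}(t).
\]
\end{lemma}

\begin{proof}
Write $x=x_i-x_j$ and $p=p_i-p_j$, and drop the index $n$.

\textbf{Step 1. No mass at distance $\hbar$.} We claim that $\|\one_{|x|\le R\hbar}\|_t\to0$ for each $R$. Let $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The operator $\one_{|x|\le R\hbar}\chi(p/\delta)$ has norm at most $C\sqrt{R\delta}$, as its Hilbert-Schmidt norm in the relative variable shows. Thus, once $R\hbar\le r$,
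\[
\|\one_{|x|\le R\hbar}\|_t\le C\sqrt{R\delta}+\big\|\chi(x/r)(1-\chi(p/\delta))\big\|_t .
\]
By \eqref{eq:calc}, the square of the last term has a limit not exceeding $\nu_t\{|x|\le2r,\ |\xi|\ge\delta\}$. Let $r\to0$, using that $t$ is good, and then let $\delta\to0$.

\textbf{Step 2. Reduction to the sign function.} We have
\[
\Big|d_b(x)-\frac{\sigma b}2\sgn x\Big|\le|b|\,\one_{|x|\le\hbar|b|}+|b|\min\big(1,\ve(|x|+\hbar|b|)\big).
\]
The right side tends to zero in $\|\cdot\|_t$, by Step 1 and the tightness of $x$. So it suffices to find the limit of $\langle\sgn(x)W(\zeta)\rangle_t$.

\textbf{Step 3. Symmetrization.} Let $z^*$ be $z$ with $z_i$ and $z_j$ exchanged, and put $a(z)=\frac12(e^{i\zeta\cdot z}-e^{i\zeta\cdot z^*})$. By permutation symmetry,
\[
\langle\sgn(x)W(\zeta)\rangle_t=\langle\sgn(x)a^W\rangle_t,\qquad
\int\sgn(x)e^{i\zeta\cdot z}df^{(k)}=\int\sgn(x)\,a\,df^{(k)} .
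\]
Let $\vartheta\in C_c^\infty(\R\setminus\{0\})$ with $0\le\vartheta\le1$. Since $\vartheta\sgn\in\cB$, \eqref{eq:calc} gives the convergence of $\langle\vartheta(x)\sgn(x)a^W\rangle_t$ to $\int\vartheta\sgn(x)\,a\,df^{(k)}$. For the remainder,
\[
|\langle(1-\vartheta(x))\sgn(x)a^W\rangle_t|^2\le\|(1-\vartheta(x))a^W\|_t^2\to\int(1-\vartheta)^2|a|^2df^{(k)}(t).
\]
As $\vartheta\uparrow\one_{x\ne0}$, this tends to $\int_{x_i=x_j}|a|^2df^{(k)}(t)$. That integral is zero, because $t$ is good and $a$ vanishes where $z_i=z_j$.
\end{proof}

\subsection{The Limit Hierarchy}

\begin{lemma}\label{lem:hier}
If $N_n\equiv N$, then $f^{(N)}(t)$ is the law at time $t$ of a random solution of
\begin{equation}\label{eq:newtonN}
\ddot X_j=-\frac\sigma{2N}\sum_{l=1}^N\sgn(X_j-X_l),\qquad 1\le j\le N .
\end{equation}
If $N_n\to\infty$, then $f^{(k)}(t)=\int g(t)^{\otimes k}\,\Pi(dg)$ for a probability measure $\Pi$ on $\cS(f_0)$.
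\end{lemma}

\begin{proof}
Lemma \ref{lem:duhamel} gives
\[
\hat f_n^{(k)}(t,\al,\beta)=\hat f_n^{(k)}(0,\al,\beta+t\al)-i\int_0^t\langle D_{\beta_s}W(\al,\beta_s)\rangle_s\,ds .
\]
We pass to the limit by Lemma \ref{lem:force} and dominated convergence. If $N_n\equiv N$ and $k=N$, the result is the Fourier transform of the Duhamel form of the Liouville equation for \eqref{eq:newtonN}. Lemma \ref{lem:super} then gives the first claim.

Let $N_n\to\infty$. The pairs within the first $k$ particles contribute $O(1/N_n)$. By symmetry, the other pairs give the hierarchy
\begin{equation}\label{eq:hier}
\pa_tf^{(k)}+\xi\cdot\nabla_xf^{(k)}=\frac\sigma2\sum_{j=1}^k\pa_{\xi_j}\int\sgn(x_j-x_{k+1})f^{(k+1)}(dz_{k+1}).
\end{equation}
By the Hewitt-Savage theorem \cite{HS}, $f^{(k)}(t)=\int\mu^{\otimes k}\pi_t(d\mu)$ for a unique probability measure $\pi_t$ on $\cP(\R^2)$, and $\pi_0=\delta_{f_0}$.

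Choose $\phi_1,\phi_2,\ldots\in C_c^\infty(\R^2)$ such that every function in $C^1_c$ is a $C^1$ limit of a sequence of them with supports in one compact set. The map $\iota(\mu)=(\int\phi_m\,d\mu)_{m\ge1}$ is a homeomorphism from the subprobability measures, with the vague topology, onto a compact set $\mathcal K\subset\R^\infty$. Define bounded Borel functions by
\[
c_m(\iota(\mu))=\int\big(\xi\pa_x\phi_m+E[\mu]\pa_\xi\phi_m\big)d\mu
\]
on $\mathcal K$, and by zero elsewhere. Testing \eqref{eq:hier} with $\phi_{m_1}\otimes\cdots\otimes\phi_{m_k}$ shows that $\iota_\#\pi_t$ solves the continuity equation with velocity $(c_m)$ against polynomials. By $C^1$ approximation on compact sets, it does so against all smooth cylindrical functions.

Lemma \ref{lem:super} gives a measure on integral curves of $(c_m)$ with marginals $\iota_\#\pi_t$. Almost every curve starts at $\iota(f_0)$ and lies in $\mathcal K$ at rational times, hence at all times. It is therefore the image of an element of $\cS(f_0)$. This defines $\Pi$.
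\end{proof}

\subsection{Uniqueness for Generic Data}

\begin{lemma}\label{lem:generic}
The set of $f_0$ for which $\cS(f_0)$ has exactly one element is a dense $G_\delta$ in $\cP(\R^2)$. It contains the densities in Theorem \ref{thm:main}(2).
\end{lemma}

\begin{proof}
The second claim is essentially due to Hauray \cite{Hau}, and we recall the argument. If $f_0\le h(|\xi|)$, the solutions with a mollified kernel are bounded by $h((|\xi|-t/2)_+)$. Their spatial densities are bounded on bounded time intervals, so they have a limit $f\in\cS(f_0)$ with the same property. The field $E[f]$ is then Lipschitz in $x$.

Let $g\in\cS(f_0)$, with $Q$ as in \eqref{eq:paths}. To each path $X$ attach the characteristic $Y$ of $f$ with the same initial point. If $\sgn(X-X')\ne\sgn(Y-Y')$, then $|Y-Y'|\le2\max(|X-Y|,|X'-Y'|)$. Hence
\[
\int|\ddot X-\ddot Y|\,dQ\le8\|\rho_{f(t)}\|_\infty\int|X-Y|\,dQ ,
\]
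and Gronwall's lemma gives $g=f$. These data are dense in $\cP(\R^2)$.

Next let $g_m\in\cS(f_{0,m})$ with $f_{0,m}\to f_0$. By \eqref{eq:basic}, as in Lemma \ref{lem:compact}, a subsequence converges in $C([0,\infty);\cP(\R^2))$ to some $g$, and $g^{\otimes2}$ satisfies \eqref{eq:basic}. The force term in the weak formulation is
\[
-\frac\sigma4\iint\sgn(x-x')\big(\pa_\xi\phi(z)-\pa_\xi\phi(z')\big)\,dg_m(z)\,dg_m(z').
\]
Its integrand is bounded, and continuous outside $\{x=x',\ \xi\ne\xi'\}$. By Lemma \ref{lem:trans}, this set is null for $g(t)^{\otimes2}$ for almost every $t$. So $g\in\cS(f_0)$. It follows that $\cS(f_0)$ is never empty, and that $\{f_0:\operatorname{diam}\cS(f_0)\ge1/m\}$ is closed for every $m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Lemmas \ref{lem:compact} and \ref{lem:hier} give \eqref{eq:mixture}. Parts (2) and (3) follow from Lemmas \ref{lem:generic} and \ref{lem:cons}. For (1), note that the left side in Corollary \ref{cor:var} tends to
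\[
\int|\hat g(t,\zeta)|^2\,\Pi(dg)-\Big|\int\hat g(t,\zeta)\,\Pi(dg)\Big|^2 .
\]
The right side tends to zero if $\hbar_n^{1/3}\log N_n\to\infty$. Thus $\hat g(t,\zeta)$ is $\Pi$-almost surely constant for all rational $(t,\zeta)$, and $\Pi$ is a Dirac mass.
\end{proof}

\section{Failure of the Unrestricted Joint Limit}\label{sec:counter}

In this section $\sigma=+1$ and we prove Theorem \ref{thm:counter}. The main object is a finite system of atoms with masses $m_i>0$,
\begin{equation}\label{eq:atoms}
\ddot X_i=-\frac12\sum_jm_j\sgn(X_i-X_j).
\end{equation}
Solutions are $C^{1,1}$ and satisfy the equation almost everywhere. We first check that atoms cannot split.

\begin{lemma}\label{lem:nosplit}
If two particles in \eqref{eq:atoms} have the same position and velocity at one time, they coincide at all times.
\end{lemma}

\begin{proof}
The set of such times is closed, and we show that it is open. Let $t'$ belong to it, and let $\mathcal I$ be the set of all particles at that point of phase space at time $t'$. With $M=\sum_{\mathcal I}m_i$, put
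\[
\mathcal H=\frac12\sum_{i,j\in\mathcal I}m_im_j\big((\dot X_i-\dot X_j)^2+M|X_i-X_j|\big).
\]
Then $\mathcal H(t')=0$ and $\dot{\mathcal H}=\sum_{i,j\in\mathcal I}m_im_j(\dot X_i-\dot X_j)(F_i-F_j)$, where $F_i$ is the acceleration due to the particles outside $\mathcal I$. On a short interval $J$ around $t'$, each outside particle either stays on one side of the group, or has a velocity relative to the group which is bounded away from zero. Hence $\int_J|F_i-F_j|\le C\sup_J|X_i-X_j|$, with $C$ independent of small $J$. This gives $\sup_J\mathcal H\le C(\sup_J\mathcal H)^{3/2}$, so $\mathcal H=0$ on $J$ if $J$ is short enough.
\end{proof}

From now on, $C$, $c$ and the constants in $O(\cdot)$ are absolute.

\subsection{An Unstable Triple}

Define $r(s)=\frac12s(1-s)$ on $[0,1]$ and $r(s+1)=-r(s)$. Then $\ddot r=-\sgn r$ and $|r(s)|\ge\frac14\dist(s,\mathbb Z)$. Let $i,j$ range over $\{-1,0,1\}$, let $e=(1,-2,1)$, and let $P$ be the orthogonal projection of $\R^3$ onto $(1,1,1)^\perp$. For a small vector $\theta$ of mass errors, consider
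\begin{equation}\label{eq:triple}
\ddot y_i=-\frac12\sum_j(1+\theta_j)\sgn(y_i-y_j)+F_i(s).
\end{equation}
For $F=0$ this has the solution $y_i=c_ir$, where $c_i=\frac12\sum_j(1+\theta_j)\sgn(i-j)=i+O(|\theta|)$. The three particles collapse together at each integer time.

The \emph{deviation} of a solution is $\delta=P(y-(c_i)r)$, and we put $w=(\delta,\dot\delta)$. Then $\ddot\delta=P(R+F)$, where $R$ is the difference of the internal forces for the two solutions. It satisfies
\begin{equation}\label{eq:R}
|R|\le C,\qquad R(s)=0\quad\text{unless}\quad\dist(s,\mathbb Z)\le C|\delta(s)| .
\end{equation}
A force common to the three particles does not affect $\delta$, and we always omit it from $F$. Finally, put
\[
\lambda=2+\sqrt3,\qquad \Lambda_L=(-1)^{L-1}\frac{\lambda^L-\lambda^{-L}}{2\sqrt3}.
\]

\begin{lemma}\label{lem:triple}
\textup{(a)} On an interval $J\ni s_0$ of length at most $1$, $\sup_J|w|\le C(|w(s_0)|+\int_J|F|)$.

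\textup{(b)} Let $L\ge1$ be an integer, and let $F=0$ on $[\frac12,s^*]$, where $s^*\le L+\frac12$. Suppose that, for some $I\in\R^3$,
\[
|I|+|\theta|\le\eta,\qquad |w(\tfrac12)-(\tfrac12PI,PI)|\le\eta'\le\eta,\qquad \varrho:=\lambda^L\eta\le c .
\]
Then $|w|\le C\varrho$ on $[\frac12,s^*]$. For $L-\frac12\le s\le s^*$,
\[
\big|\delta(s)-\tfrac16\Lambda_L(e\cdot I)\,e\big|\le C\big(\varrho^2+\lambda^L\eta'+L\eta+\varrho|s-L|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $\int_J|R|\le C\sup_J|\delta|$. If $J$ is shorter than a suitable absolute constant, this term can be absorbed, since $\sup_J|\delta|\le|\delta(s_0)|+|J|\sup_J|\dot\delta|$. Iteration gives (a).

For (b), let $w_m=w(m+\frac12)$, and suppose that $|w_{m-1}|$ is small. By (a) and \eqref{eq:R}, each $y_i-y_j$ with $i\ne j$ has exactly one zero in $[m-\frac12,m+\frac12]$. It lies at
\[
m-\frac{\delta_i(m)-\delta_j(m)}{(i-j)\dot r(m)}+O\big(|w_{m-1}|^2+|\theta||w_{m-1}|\big),\qquad |\dot r(m)|=\frac12 .
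\]
So $R$ is supported within $O(|w_{m-1}|)$ of $m$. Up to an error of the size just displayed, its integral is $-A\delta(m)$, where
\[
(A\delta)_i=\sum_{j\ne i}\frac{2(\delta_i-\delta_j)}{|i-j|}.
\]
Let $M$ be the linear map given by free flight for time $\frac12$, the kick $\dot\delta\mapsto\dot\delta-A\delta$, and free flight for time $\frac12$. We have shown that
\begin{equation}\label{eq:onestep}
w_m=Mw_{m-1}+O\big(|w_{m-1}|^2+|\theta||w_{m-1}|\big).
\end{equation}

In the linear dynamics, the positions $\delta^m$ at integer times satisfy $\delta^{m+1}-2\delta^m+\delta^{m-1}=-A\delta^m$. The matrix $A$ has eigenvalue $4$ on $(-1,0,1)$ and eigenvalue $6$ on $e$. The first mode has the double multiplier $-1$, and the second has the multipliers $-\lambda^{\pm1}$. Hence $\|M^m\|\le C\lambda^m$. The state $(\frac12PI,PI)$ at time $\frac12$ corresponds to $\delta^0=0$ and $\delta^1=PI$, and it leads to $\delta^L=\frac16\Lambda_L(e\cdot I)e+O(L\eta)$.

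If $c$ is small, \eqref{eq:onestep} gives by induction
\[
|w_m|\le C\lambda^m\eta,\qquad |w_m-M^mw_0|\le C\sum_{l<m}\lambda^{m-l}\lambda^{2l}\eta^2\le C\lambda^{2m}\eta^2 .
\]
With (a), this bounds $w$. On $[L-\frac12,s^*]$, \eqref{eq:R} shows that $\delta$ differs from free flight starting at $w_{L-1}$ by $O(\varrho^2+\varrho|s-L|)$. The last claim follows.
\end{proof}

\subsection{A Chain of Triples}

Fix a small absolute constant $a_1>0$, and let $a_{k+1}=a_k^{20}$. For large $N$, define $\ell$ by $a_{\ell+2}^3<N^{-1/2}\le a_{\ell+1}^3$. Put
\[
q_k=(1-a_k^2/2)^{-3}-2+(1+a_k^2/2)^{-3}\asymp a_k^4 .
\]
For $k=\ell,\ell-1,\dots,1$, define
\begin{equation}\label{eq:kappa}
\kappa_\ell=\frac{\Lambda_{L_\ell}}{24a_\ell\sqrt N},\qquad
\kappa_k=\frac1{12}\Lambda_{L_k}q_ka_k^{-6}a_{k+1}^{12}\kappa_{k+1}\quad(k<\ell),
\end{equation}
where $L_k$ is the least positive integer for which $|\kappa_k|\ge a_k^{20}$. Then $a_k^{20}\le|\kappa_k|\le4a_k^{20}$ and $L_k\asymp\log(1/a_k)$. Let $t_\ell=0$ and $t_{k-1}=t_k+L_ka_k$. Since $a_1$ is small,
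\begin{equation}\label{eq:times}
t_0\le\tfrac12,\qquad t_k\le\tfrac14a_k,\qquad 2t_k<t_k+\tfrac12a_k<\tfrac12t_{k-1}\qquad(1\le k\le\ell).
\end{equation}

The triple $G_k$ consists of three atoms $X_{k,i}$ of mass $a_k^2$. Let $Y_k=\frac13\sum_iX_{k,i}$, and set
\[
r_k(t)=a_k^4\,r\Big(\frac{t-t_k}{a_k}\Big),\qquad z_k(t)=a_k(t-t_k)+\frac34(a_k^2+a_{k+1}^2)(t-t_k)^2 .
\]
The initial positions and velocities are determined by requiring that
\[
Y_1=0,\qquad Y_{k+1}-Y_k=z_k,\qquad X_{k,i}-Y_k=i\,r_k
\]
hold at $t=0$, together with their first derivatives. Without perturbations, $G_{k+1}$ would pass through $G_k$ at time $t_k$, when both are collapsed. The remaining mass $m_*=1-3\sum_{k\le\ell}a_k^2$ is put in one atom at rest at $x=10$. It stays at distance more than $1$ from the triples for $t\le1$. This defines an atomic probability measure $g_N=\sum_\mu m_\mu\delta_{(x_\mu,\xi_\mu)}$, supported in a ball independent of $N$.

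We now keep these initial points and perturb the masses to $\tilde m_\mu$. Write $\tilde m_{k,i}=a_k^2(1+\theta_{k,i})$. We call the new masses \emph{admissible} if
\[
\sum_\mu|\tilde m_\mu-m_\mu|\le a_{\ell+1}^2,\qquad \max_i|\theta_{\ell,i}|\le\frac1{a_\ell\sqrt N}.
\]
In this case $Z=a_\ell\sqrt N(\theta_{\ell,-1}-\theta_{\ell,1})$ satisfies $|Z|\le2$.

\begin{lemma}\label{lem:chain}
For admissible masses, every solution of \eqref{eq:atoms} with these initial data satisfies
\[
X_{1,i}(t_0)-Y_1(t_0)=a_1^4\big(\kappa_1Ze_i+O(a_1^{30})\big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The order of the crossings.} Let $S_k=G_k\cup\dots\cup G_\ell$. We claim that for $k<\ell$, $X\in G_k$ and $X'\in S_{k+1}$,
\begin{equation}\label{eq:speed}
X'(0)-X(0)=-a_kt_k(1+O(a_1)),\qquad \dot X'-\dot X=a_k(1+O(a_1))\quad\text{on }[0,1].
\end{equation}
Both relations hold at $t=0$ by construction. Suppose that, for every $k$, these relative velocities stay in $[a_k/2,2a_k]$ up to some time. Until then $|X'-X|\le Ca_k$. An atom of $G_j$ with $j<k$ lies between $X$ and $X'$ for a total time at most $Ca_k/a_j$. It therefore changes $\dot X'-\dot X$ by at most $Ca_ja_k$. The atoms of $S_k$ change it by at most $Ca_k^2$, and the distant atom does not change it. Summing over $j$, we obtain \eqref{eq:speed} by a continuity argument.

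Consequently, during $[0,1]$ each atom of $S_{k+1}$ overtakes each atom of $G_k$ exactly once, at a time in $(t_k/2,2t_k)$.

\textbf{Step 2. The induction claim.} In the variables $s=(t-t_k)/a_k$ and $y_i=X_{k,i}/a_k^4$, the triple $G_k$ solves \eqref{eq:triple}. Let $\delta_k$ and $w_k$ describe its deviation. Let $s_k^*$ be the smaller of $L_k+\frac12$ and the value of $s$ at the first contact of $G_k$ with $G_{k-1}$; for $k=1$ put $s_1^*=L_1+\frac12$. By Step 1 and \eqref{eq:times}, $G_k$ is unforced on $[\frac12,s_k^*]$. We prove by downward induction on $k$ that
\begin{equation}\label{eq:ind}
\begin{aligned}
|w_k(s)|&\le a_k^{15}&&\text{for }\tfrac12\le s\le s_k^*,\\
|\delta_k(s)-\kappa_kZe|&\le a_k^{30}+a_k^{15}|s-L_k|\quad&&\text{for }L_k-\tfrac12\le s\le s_k^* .
\end{aligned}
\end{equation}
The case $k=1$, $s=L_1$ is the lemma.

For $k=\ell$ there is no forcing and no crossing on $(0,\frac12]$. Thus $w_\ell(\frac12)=(\frac12PI,PI)$ with $I_i=(i-c_i)/2$. A direct computation gives $e\cdot I=(\theta_{\ell,-1}-\theta_{\ell,1})/4$. Apply Lemma \ref{lem:triple}(b) with $\eta=C/(a_\ell\sqrt N)\le Ca_\ell^{59}$ and $\eta'=0$. Then $\varrho\le Ca_\ell^{20}$, and \eqref{eq:ind} follows from \eqref{eq:kappa}.

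\textbf{Step 3. The crossing times.} Assume \eqref{eq:ind} for $k+1$. Write $a=a_k$, $b=a_{k+1}=a^{20}$ and $\kappa=\kappa_{k+1}$. Up to time $t_k+a/2$, the heavier triples and the distant atom give the same acceleration to all six atoms of $G_k\cup G_{k+1}$. The mass of $S_{k+2}$ and all mass errors are $O(b^{40})$.

Up to the first contact of $G_{k+1}$ with $G_k$, we therefore have $Y_{k+1}-Y_k-z_k=O(b^{39})$ in $C^1$. By Lemma \ref{lem:triple}(a), also $w_k=O(b^{39})$. So the gaps $\Delta_{ij}=X_{k+1,j}-X_{k,i}$ satisfy
\[
\Delta_{ij}=\bar\Delta_{ij}+b^4\delta_{k+1,j}+O(b^{39})\quad\text{in }C^1_t,\qquad \bar\Delta_{ij}=z_k+jr_{k+1}-ir_k .
\]
The function $\bar\Delta_{ij}$ vanishes at $t_k$. Its first derivative is at least $a/2$ and its second is $O(a^2)$. Its derivative at $t_k$ is
\[
v_{ij}=a-\tfrac12ia^3\pm\tfrac12jb^3,\qquad \pm=(-1)^{L_{k+1}} .
\]

There is no contact before $t_k/2$. After that time, \eqref{eq:ind} gives $|\Delta_{ij}-\bar\Delta_{ij}|\le2b^{19}$ as long as $s\le s^*_{k+1}$ in the time variable of $G_{k+1}$. Hence the first contact occurs at a time $t^*$ with $|t^*-t_k|\le h:=4b^{19}/a$, and $h<b/2$. By \eqref{eq:ind} again,
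\[
\Delta_{ij}(t^*)=v_{ij}(t^*-t_k)+b^4\kappa Ze_j+O(b^{34}),\qquad \dot\Delta_{ij}(t^*)=v_{ij}+O(b^{18}).
\]
By \eqref{eq:speed}, the zero $t_k+\tau_{ij}$ of $\Delta_{ij}$ satisfies $|\tau_{ij}|\le Ch$. Since $\ddot\Delta_{ij}=O(a^2)$, Taylor's formula at $t^*$ gives
\begin{equation}\label{eq:tau}
\tau_{ij}=-\frac{b^4\kappa Ze_j}{v_{ij}}+O(b^{34}/a).
\end{equation}

\textbf{Step 4. The impulse and its amplification.} The acceleration of $X_{k,i}$ due to $G_{k+1}$ is
\[
\frac12\sum_j\tilde m_{k+1,j}\sgn(t-t_k-\tau_{ij}).
\]
Subtract the same expression with $\tau_{ij}=0$, which does not depend on $i$. In the variables of $G_k$, what remains is a forcing $F$ supported in $|s|\le b^{18}$, with $\int|F|\,ds\le Cb^2h/a^3\le b^{20}$. For $v=a-\frac12ia^3$,
\[
\sum_j\frac{e_j}{v_{ij}}=\frac{b^6}{2v(v^2-b^6/4)}.
\]
Therefore \eqref{eq:tau} gives
\[
\int F_i\,ds=-a^{-3}\sum_j\tilde m_{k+1,j}\tau_{ij}=I_i+O(b^{35}),\qquad
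I_i=\frac12\kappa Z\,b^{12}a^{-6}\Big(1-\frac{ia^2}2\Big)^{-3}.
\]

The other forcing, due to $S_{k+2}$, is $O(b^{39})$. By Lemma \ref{lem:triple}(a), $w_k=O(b^{20})$ for $s\le\frac12$, while $w_k=O(b^{39})$ for $s\le-b^{18}$. Hence $|\delta_k(s)|\le C(b^{20}|s|+b^{38})$ for $s\le\frac12$. By \eqref{eq:R}, on this range $R$ is supported in $|s|\le Cb^{38}$. Integrating $\ddot\delta_k$, we conclude that
\[
w_k(\tfrac12)=(\tfrac12PI,PI)+O(b^{35}).
\]

Now apply Lemma \ref{lem:triple}(b) with $\eta=Cb^{32}a^{-6}$ and $\eta'=Cb^{35}$. By \eqref{eq:kappa}, we have $\frac16\Lambda_{L_k}(e\cdot I)=\kappa_kZ$ and $\lambda^{L_k}\le Ca^{22}b^{-32}$. Thus
\[
\varrho\le Ca^{16},\qquad \lambda^{L_k}\eta'\le Cb^3,\qquad L_k\eta\le b .
\]
This proves \eqref{eq:ind} for $k$. The constants do not depend on $k$ or $N$, so one choice of $a_1$ serves for all steps.
\end{proof}

\subsection{Passage to the Quantum System}

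\begin{proof}[\textbf{Proof of Theorem \ref{thm:counter}}]
Let $\psi_{N,\hbar}$ be the normalization of
\[
\sum_\mu\sqrt{m_\mu}\,(\pi\hbar)^{-1/4}\exp\Big(-\frac{(x-x_\mu)^2}{2\hbar}+\frac{i\xi_\mu x}\hbar\Big).
\]
The points $(x_\mu,\xi_\mu)$ are distinct. So for fixed $N$ and $\hbar\to0$, the norm of this sum tends to $1$ and its Wigner transform tends to $g_N$. The points are uniformly bounded and $\sum\sqrt{m_\mu}\le2$. Hence \eqref{eq:analytic} holds with an absolute constant when $\hbar$ is small in terms of $N$.

Let $\mathsf v(N,\hbar,\ve)$ be the variance of
\[
\Phi=\frac1{N^2}\sum_{i,j=1}^N\min(|x_i-x_j|,1)
\]
under $|\Psi(t_0)|^2$, where $t_0=t_0(N)$ is as above. Fix $N$ and let $\hbar,\ve\to0$. By Lemmas \ref{lem:compact} and \ref{lem:hier}, every limit is the law of a random solution of \eqref{eq:newtonN}, whose initial points are independent with law $g_N$. By Lemma \ref{lem:nosplit}, particles that start together stay together. They thus form a solution of \eqref{eq:atoms} whose masses $\tilde m_\mu$ are the empirical frequencies of a sample of size $N$.

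We have $\mathbb E\sum|\tilde m_\mu-m_\mu|\le2N^{-1/2}\le2a_{\ell+1}^3$. So the first admissibility condition holds with probability tending to $1$ as $N\to\infty$. Since $Na_\ell^2\to\infty$ and $a_\ell\to0$, the variables $a_\ell\sqrt N\theta_{\ell,i}$ converge in law to three independent standard Gaussians. Hence, for large $N$, each of the events
\[
\{\text{admissible},\ |Z|\le\tfrac12\},\qquad\{\text{admissible},\ |Z|\ge1\}
\]
has probability at least some absolute $p>0$. For admissible masses, Lemma \ref{lem:chain} and $\sum_{i,j}|e_i-e_j|=12$ give, at time $t_0$,
\[
\Phi=2m_*(1-m_*)+12a_1^8|\kappa_1Z|+O(a_1^{38}).
\]
As $|\kappa_1|\ge a_1^{20}$, the values of $\Phi$ on the two events differ by at least $a_1^{28}$. Therefore
\[
\liminf_{\hbar,\ve\to0}\mathsf v(N,\hbar,\ve)\ge c_0:=p^2a_1^{56}\qquad\text{for all large }N .
\]

Choose $h_N\le1/N$ so that, for $\hbar,\ve\le h_N$, the bounds \eqref{eq:analytic} hold, $\mathsf v\ge c_0/2$, and $|\hat f^{(1)}(0,\zeta)-\hat g_N(\zeta)|\le1/N$ for $|\zeta|\le N$. Take a sequence as in the theorem, and a subsequence along which \eqref{eq:mixture} holds. Then $f_0=\lim g_{N_n}$ has compact support. Along a further subsequence, $t_0(N_n)\to t_*\le\frac12$. Up to $O(1/N)$, the variance $\mathsf v$ is determined by the position marginals of $f^{(2)}$ and $f^{(4)}$, tested against fixed bounded continuous functions. So \eqref{eq:mixture} gives
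\[
\Var_\Pi\Big(\iint\min(|x-y|,1)\,\rho_{g(t_*)}(dx)\rho_{g(t_*)}(dy)\Big)\ge\frac{c_0}2 .
\]
Thus $\rho_{g(t_*)}$ is not almost surely constant. By \eqref{eq:defect}, $\cE[f(t_*)]>\cE[f_0]$, and by Theorem \ref{thm:main}(3), $f$ is not a weak solution. Every subsequence has a further subsequence to which this applies.
\end{proof}

\appendix
\section{Measure Solutions and Superposition Principles}

\begin{definition}\label{def:weak}
A narrowly continuous curve $g:[0,\infty)\to\cP(\R^2)$ belongs to $\cS(f_0)$ if, for all $\phi\in C_c^1(\R^2)$ and $t\ge0$,
\[
\int\phi\,dg(t)=\int\phi\,df_0+\int_0^t\int\big(\xi\pa_x\phi+E[g(s)]\pa_\xi\phi\big)\,dg(s)\,ds .
\]
Here $E$ is defined at every point by \eqref{eq:VP}.
\end{definition}

It is enough to assume that $g$ is a vaguely continuous curve of nonnegative measures with bounded mass. Indeed, testing with $\chi(x/R^2)\chi(\xi/R)$ and letting $R\to\infty$ shows that the mass is constant.

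If $\int|\xi|\,df_0<\infty$, then $E\in BV\cap L^\infty((0,T)\times\R)$. By the slicing theorem \cite[Theorem 3.108]{AFP}, for almost every $t$ its Vol'pert average is the mean of the two one-sided limits in $x$, which is our $E$. So the definition agrees with the one in \cite{ZM,ZZM,CSZZ}, as is also noted in \cite{Hau}.

\begin{lemma}[{\cite[Theorem 3.4]{AC}, \cite[Theorem 7.1]{AT}}]\label{lem:super}
Let $\mathbf c(t,z)$ be a Borel vector field, either on $\R^d$ with $|\mathbf c|\le C(1+|z|)$, or on $\R^\infty$ with each component bounded. Let $\nu_t$, $t\ge0$, be a narrowly continuous curve of probability measures solving $\pa_t\nu+\operatorname{div}(\mathbf c\,\nu)=0$. The test functions are in $C_c^\infty$ in the first case, and smooth cylindrical in the second. Then $\nu_t$ is the time-$t$ marginal of a probability measure on continuous curves $z(\cdot)$ that satisfy $z(t)=z(0)+\int_0^t\mathbf c(s,z(s))\,ds$ componentwise.
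\end{lemma}

The references treat bounded time intervals. The statement on $[0,\infty)$ follows by gluing the measures on consecutive intervals along their common marginals.

\end{document}
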